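\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vu}{\bm{u}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

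\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal multi-resolvent local laws without a hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Local law, Wigner matrices, traceless observables}

\begin{document}

\begin{abstract}
We give a short proof of the optimal local laws of Cipolloni, Erd\H{o}s and
Schr\"oder for alternating products of deterministic matrices and resolvents
of a Wigner matrix, including the gain from traceless matrices. The usual
hierarchy of longer and longer products is replaced by two norms of the single
matrix $\abs{G}^{1/2}B\abs{G'}^{1/2}$. One cumulant expansion then gives both
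the averaged and the isotropic law, at all energies and on all scales above
$1/N$.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be an $N\times N$ Wigner matrix. Its resolvent $G(z)=(W-z)^{-1}$
behaves like the scalar $m(z)$, the Stieltjes transform of the semicircle law,
whenever $\eta=\abs{\Im z}$ is much larger than $1/N$. The \emph{local law}
makes this precise for the normalized trace $\braket{G}$ and for the matrix
elements $\braket{\vx,G\vy}$, with errors $(N\eta)^{-1}$ and $(N\eta)^{-1/2}$,
respectively \cite{ESY,EYY,KY,BEKYY}. Questions about eigenvectors and time
evolution lead to the more general \emph{chains}
\begin{equation}\label{eq:chain}
  T=G(z_1)B_1G(z_2)\cdots B_{k-1}G(z_k)
\end{equation}
with deterministic matrices $B_i$, also called observables. Their
deterministic approximation $M$ was found in \cite{CEStherm}, and the optimal
bound on $T-M$ is the main theorem of Cipolloni, Erd\H{o}s and
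Schr\"oder~\cite[Theorem~2.5]{CES}. The purpose of this paper is to give a
simpler proof of that theorem in its full generality. As in~\cite{CES}, we
take the single-resolvent theory as known. No estimate on chains is imported.

\subsection{Traceless matrices and the hierarchy}
The difficult part of the theorem is the \emph{$\sqrt\eta$-rule}: the error
improves by a factor $\sqrt\eta$ for every $B_i$ with $\Tr B_i=0$. The
obstacle is that the variance of a chain of length $k$ involves chains of
length about $2k$, so the natural estimates do not close.

In~\cite{CESeth} all long chains were bounded through the single quantity
$\braket{\Im G\,A\,\Im G\,A}$, with $A$ traceless. This closes the estimates
but loses powers of $N\eta$. The proof in~\cite{CES} instead uses an averaged
and an isotropic control parameter for every length. They satisfy an infinite
system of \emph{master inequalities}, which is truncated by lossy
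\emph{reduction inequalities} and then solved in two rounds of induction. The
averaged law, the isotropic law and the regime far from the spectrum each
have their own expansion. The method was adapted to Hilbert--Schmidt norms
in~\cite{CESrank}. The later \emph{zigzag strategy}~\cite{CEHedge,CEHotoc,ER}
gives finer and more general results. It combines a global law, a stochastic
flow and a Green function comparison, and it also relies on a hierarchy of
master inequalities.

\subsection{Strategy of the proof}
Put $L=N\eta$, and for two resolvents $G,G'$ consider
\[
  \wh B:=\abs{G}^{1/2}B\abs{G'}^{1/2}.
\]
Apart from its two ends, a chain is a product of such matrices and of
unitaries. If $A$ is traceless and $\norm A\le1$, one should think of $\wh A$
as $\eta^{-1}$ times an $L\times L$ random matrix with centred entries of size
$N^{-1/2}$. Its Hilbert--Schmidt norm should thus be $\sqrt N$, and its
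operator norm should be $\eta^{-1/2}$, which is smaller by a factor $\sqrt L$.
This operator norm is the source of the $\sqrt\eta$-rule. Since it is
submultiplicative, it bounds chains of every length with no loss.

Suppose that these two norms are known up to factors
$\Lambda_2\le\Lambda_\infty$. A single moment estimate
(Proposition~\ref{prop:master}) then proves the local law for $\Tr(T-M)Q$,
with an arbitrary test matrix $Q$, up to a factor
$\Lambda_2\Lambda_\infty^{k-1}$. Conversely, for even $k$ the Schatten norm
$\norm{\wh B}_k^k$ is essentially the trace of a chain. Taking first $k=2$ and
then $k$ large, we may replace
\begin{equation}\label{eq:scheme}
  \Lambda_2^2\quad\text{by}\quad 1+\frac{\Lambda_2\Lambda_\infty}{\sqrt L},
  \qquad\qquad
  \Lambda_\infty^k\quad\text{by}\quad L+\Lambda_2\Lambda_\infty^{k-1}.
\end{equation}
The first step makes $\Lambda_2$ smaller than $\Lambda_\infty$, and the second
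uses this to lower $\Lambda_\infty$. Hence both are of order one. The regime
far from the spectrum follows afterwards from Cauchy's formula.

Several ingredients are borrowed. The parameter $\Lambda_2$ and its
self-improvement go back to~\cite{CESeth}, and the use of Hilbert--Schmidt
norms to unify averaged and isotropic laws to~\cite{CESrank}. The cumulant
expansion~\cite{KKP} is used in the recursive form of~\cite{LS,HKR}. The
starting identity for chains, the recursion for $M$, the gain from
off-diagonal entries and the integral representations of $GG'$ and $\abs G$
all appear in~\cite{CES}; we prove what we need of them. Bounding an operator
norm by the trace of a high power is classical~\cite{FK}, and a similar step
is used for resolvent loops of band matrices in~\cite{YY}. Our contribution is
to make $\norm{\wh B}$ the control parameter and to close the estimates
by~\eqref{eq:scheme}.

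\subsection*{Notation and conventions}
We write $[k]=\{1,\dots,k\}$, $\braket B=N^{-1}\Tr B$ and
$B_{\vx\vy}=\braket{\vx,B\vy}$. The coordinate vectors are $\ve_a$, and $B^t$
is the transpose of $B$. The operator norm is $\norm B$, and
$\norm B_p=(\Tr\abs B^p)^{1/p}$ is the \emph{unnormalized} Schatten norm.
Constants in $\lesssim$ and $\cO(\cdot)$ may depend on all parameters declared
fixed, but not on $N$.

An event has \emph{very high probability} if its complement has probability
$\cO(N^{-D})$ for every fixed $D$. We write $X\prec Y$, or $X=\cO_\prec(Y)$,
if for every fixed $\xi>0$ we have $\abs X\le N^\xi Y$ with very high
probability, uniformly in the parameters on which $X$ and $Y$ depend. If $Y$
is deterministic and $\abs X\lesssim N^CY$ surely, this is equivalent to
\begin{equation}\label{eq:precmom}
  \norm{X}_{L^p}:=(\E\abs X^p)^{1/p}\lesssim N^\xi Y
  \qquad\text{for all fixed }p\ge1,\ \xi>0 .
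\end{equation}
Bounds of this kind can be multiplied, and summed or maximized over
polynomially many terms. By Minkowski's inequality they can also be integrated
against deterministic measures.

\section{Main results}

\begin{definition}\label{def:wigner}
A Wigner matrix is a real symmetric $(\sigma=1)$ or complex Hermitian
$(\sigma=0)$ random matrix $W=(w_{ab})_{a,b\in[N]}$ whose entries
$(w_{ab})_{a\ge b}$ are independent and centred, with one common law below the
diagonal and one on it, such that
\[
  \E\abs{w_{ab}}^2=\frac1N,\qquad \E w_{ab}^2=\frac\sigma N\quad(a\ne b),
  \qquad \E w_{aa}^2=\frac{1+\sigma}N,
\]
and $\E\abs{\sqrt Nw_{ab}}^q\le C_q$ for all $a,b$ and $q\ge 1$, with fixed
constants $C_q$.
\end{definition}

Let $\rho_{\mathrm{sc}}(x)=\sqrt{4-x^2}/(2\pi)$ on $[-2,2]$ and
$m(z)=\int\rho_{\mathrm{sc}}(x)(x-z)^{-1}\dif x$. Recall that $\abs m\le1$ and
$z+m=-1/m$. The following standard facts are the only results on random
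matrices that we use.

\begin{theorem}\label{thm:single}
Fix $\epsilon>0$. Uniformly in $N^{-1+\epsilon}\le\eta\le1$, in $z$ with
$\abs{\Im z}\ge\eta$ and $\abs z\le N^{100}$, and in deterministic vectors
$\vx,\vy$,
\begin{equation}\label{eq:single}
  \abs{\braket{G(z)}-m(z)}\prec\frac1{N\eta},\qquad
  \abs{G(z)_{\vx\vy}}\prec\norm\vx\norm\vy .
\end{equation}
Moreover, $\norm W\le9/4$ with very high probability.
\end{theorem}

The bounds~\eqref{eq:single} are due to~\cite{EYY,KY,BEKYY}; for this range of
$z$ see~\cite[Theorem~2.1]{EKS}. The norm bound is contained
in~\cite[Theorem~7.6]{EKYY}. It makes~\eqref{eq:single} trivial for
$\abs z>N^{100}$, so we may drop the restriction on $\abs z$.

We now recall the deterministic approximation from~\cite{CEStherm,CES}.
Abbreviate $G_i=G(z_i)$ and $m_i=m(z_i)$. Let $\NC(I)$ be the set of
non-crossing partitions of $I\subset[k]$, and let $K(\pi)$ be the Kreweras
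complement of $\pi$. The free cumulants $m_\circ[I]$ are determined by
\[
  \int_{-2}^2\rho_{\mathrm{sc}}(x)\prod_{i\in I}\frac1{x-z_i}\dif x
  =\sum_{\pi\in\NC(I)}\prod_{J\in\pi}m_\circ[J],\qquad I\subset[k].
\]
The matrix $M=M(z_1,B_1,\dots,B_{k-1},z_k)$ is defined by requiring that
\begin{equation}\label{eq:Mdef}
  \braket{MB_k}=\sum_{\pi\in\NC([k])}\ \prod_{I\in\pi}m_\circ[I]
  \prod_{J\in K(\pi)}\Big\langle\prod_{j\in J}B_j\Big\rangle
\end{equation}
for every matrix $B_k$, with the matrices multiplied in increasing order. This
is the partial trace formula of~\cite[Section~2]{CES} tested against $B_k$.

\begin{theorem}[Multi-resolvent local law, {\cite[Theorem~2.5]{CES}}]
\label{thm:main}
Fix $\epsilon>0$ and $k\ge1$. For $z_1,\dots,z_{k+1}\in\C$ set
$\eta=\min_j\abs{\Im z_j}$ and $d=\min_j\dist(z_j,[-2,2])$, and assume
$\eta\ge N^{-1+\epsilon}$. Let $B_1,\dots,B_k$ and $\vx,\vy$ be deterministic
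matrices and vectors of norm $\cO(1)$, and suppose that $a$ of the matrices
are traceless. Then
\begin{align}
  \abs[\big]{\braket{G_1B_1\cdots G_kB_k-M(z_1,B_1,\dots,z_k)B_k}}
  &\prec\begin{cases}N^{-1}\eta^{-k+a/2},&d\le1,\\
                     N^{-1}d^{-k-1},&d\ge1,\end{cases}\label{eq:av}\\
  \abs[\big]{\big(G_1B_1\cdots B_kG_{k+1}-M(z_1,B_1,\dots,z_{k+1})\big)_{\vx\vy}}
  &\prec\begin{cases}N^{-1/2}\eta^{-k+a/2-1/2},&d\le1,\\
                     N^{-1/2}d^{-k-2},&d\ge1.\end{cases}\label{eq:iso}
\end{align}
\end{theorem}

All four bounds will follow from one estimate. Given $\eta$, let $L=N\eta$ and
define the norms
\begin{equation}\label{eq:norms}
  \tn B_2:=\norm B_2+\frac{\abs{\Tr B}}{\sqrt L},\qquad
  \tn B_\infty:=\norm B+\frac{\tn B_2}{\sqrt L}.
\end{equation}

\begin{theorem}\label{thm:general}
Fix $\epsilon>0$ and $k\ge1$, and let $T$ be the chain~\eqref{eq:chain}.
Uniformly in $N^{-1+\epsilon}\le\eta\le1$, in $z_i$ with
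$\abs{\Im z_i}\ge\eta$, and in deterministic matrices $B_1,\dots,B_{k-1},Q$,
\begin{equation}\label{eq:general}
  \abs{\Tr(T-M)Q}\prec\frac{\tn Q_2}{\sqrt L}\prod_{i=1}^{k-1}\tn{B_i}_\infty .
\end{equation}
\end{theorem}

\begin{remark}
For traceless $A$ we have $\tn A_\infty\le2\tn A_2=2\norm A_2$,
so~\eqref{eq:general} also gives the Hilbert--Schmidt error term
of~\cite[Theorem~2.2]{CESrank} in the bulk. We do not track the additional
density factors of~\cite{CESrank,CEHedge} at the edge, or the finer Schatten
norms of~\cite{CEHotoc}. These refinements are not part of
Theorem~\ref{thm:main}.
\end{remark}

The proof also yields the eigenstate thermalisation hypothesis in the
Hilbert--Schmidt norm up to the spectral edges. This was first proved
in~\cite[Theorem~2.2]{CEHedge} by the zigzag strategy. For permutation
invariant ensembles a sharper bound, proved without resolvent chains, is given
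in~\cite{HK}.

\begin{corollary}\label{cor:eth}
Let $\vu_1,\dots,\vu_N$ be orthonormal eigenvectors of $W$. For every
deterministic traceless matrix $A$ we have
$\max_{i,j}\abs{\braket{\vu_i,A\vu_j}}\prec N^{-1/2}\braket{\abs A^2}^{1/2}$.
\end{corollary}

\section{Proof of the multi-resolvent local law in the
\texorpdfstring{$d\le1$}{d<=1} regime}\label{sec:local}

In this section and the next, $\epsilon\in(0,1)$ is fixed and
$N^{-1+\epsilon}\le\eta\le1$, so that $N^\epsilon\le L\le N$. A spectral
parameter is \emph{admissible} if $\abs{\Im z}\ge c\eta$. Every assumption and
conclusion is understood to hold \emph{for each fixed $c\in(0,1]$}, uniformly
in $\eta$, in admissible spectral parameters, and in deterministic matrices
and vectors. In particular~\eqref{eq:single} holds in this sense, and
$\norm G\lesssim1/\eta$.

The norms~\eqref{eq:norms} are invariant under adjoints and transposes. From
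their definition and from $\abs{\Tr QB}\le\norm Q_2\norm B_2$ we obtain
\begin{equation}\label{eq:normineq}
  \abs{\Tr B}\le\sqrt L\,\tn B_2,\qquad
  \tfrac12\tn B_\infty\le\tn B_2\le\sqrt L\,\tn B_\infty,\qquad
  \tn{QB}_2\le\tn Q_2\tn B_\infty .
\end{equation}
For $i\le j$ we write
\[
  T_{[i,j]}=G_iB_i\cdots B_{j-1}G_j,\qquad
  M_{[i,j]}=M(z_i,B_i,\dots,B_{j-1},z_j),\qquad
  \Delta_{[i,j]}=T_{[i,j]}-M_{[i,j]},
\]
and we let $T(z_1,B_1,\dots,z_k)=T_{[1,k]}$ when the arguments must be
displayed. The next two lemmas are elementary and are proved in
Appendix~\ref{app:M}.

\begin{lemma}[Properties of $M$]\label{lem:M}
We have $M_{[1,1]}=m_1$, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For $k\ge2$,
\begin{equation}\label{eq:rec}
  \frac1{m_1}\Tr M_{[1,k]}Q=\Tr M_{[2,k]}QB_1
  +\sum_{j=2}^k\braket{M_{[1,j]}}\Tr M_{[j,k]}Q .
\end{equation}
\item For $k\ge2$ there is a deterministic complex measure $\mu$ of total
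variation $\cO(1/\eta)$, supported in $\{\abs{\Im\zeta}\ge c\eta/2\}$, such
that
\begin{equation}\label{eq:merge}
  \braket{T_{[1,k]}}=\int\braket{T(\zeta,B_1,z_2,\dots,z_{k-1})B_{k-1}}
  \,\mu(\mathrm d\zeta),
\end{equation}
and the same identity holds with $M$ in place of $T$.
\item For $k\ge1$,
\begin{equation}\label{eq:Mbound}
  \abs{\braket{M_{[1,k]}}}\lesssim\prod_{i<k}\tn{B_i}_\infty,\qquad
  \abs{\Tr M_{[1,k]}Q}\lesssim\sqrt L\,\tn Q_2\prod_{i<k}\tn{B_i}_\infty .
\end{equation}
Moreover, $\abs{\Tr M_{[1,2]}Q}\lesssim\tn{B_1}_2\tn Q_2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Absolute values]\label{lem:abs}
Fix $D\ge1$. For admissible $z$ there is a deterministic complex measure $\nu$
of total variation $\cO(\log N)$, supported on admissible parameters, such
that
\begin{equation}\label{eq:abs}
  \Big\|\,\abs{G(z)}-\int G(\zeta)\,\nu(\mathrm d\zeta)\Big\|\le N^{-D}.
\end{equation}
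In particular, $\norm{\abs{G(z)}^{1/2}\vx}\prec\norm\vx$.
\end{lemma}

\subsection{The master estimate}
For admissible $z,z'$ let $\wh B=\abs{G(z)}^{1/2}B\abs{G(z')}^{1/2}$. We
suppress $z,z'$ in the notation, since all bounds are uniform in them.

\begin{proposition}[Master estimate]\label{prop:master}
Let $1\le\Lambda_2\le\Lambda_\infty\le N$ depend only on $N$, and assume that
\begin{equation}\label{eq:hyp}
  \norm{\wh B}_2\prec\Lambda_2\tn B_2,\qquad
  \norm{\wh B}\prec\Lambda_\infty\tn B_\infty
\end{equation}
for all deterministic $B$. Then for every fixed $k\ge1$,
\begin{equation}\label{eq:master}
  \abs{\Tr\Delta_{[1,k]}Q}\prec\Lambda_2\Lambda_\infty^{k-1}\,
  \frac{\tn Q_2}{\sqrt L}\prod_{i<k}\tn{B_i}_\infty .
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:master}. The proposition improves its
own hypothesis, which leads to the following lemma.

\begin{lemma}[Optimal norm bounds]\label{lem:norms}
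The bounds~\eqref{eq:hyp} hold with $\Lambda_2=\Lambda_\infty=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Proposition~\ref{prop:master} with Lemma~\ref{lem:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\le1$]
Here $\eta\le d\le1$. Since $\norm B_2\le\sqrt N\norm B$, we have
\begin{equation}\label{eq:rule}
  \tn B_\infty\le\frac{2\norm B}{\sqrt\eta}+\frac{\abs{\braket B}}\eta ,
\end{equation}
and therefore $\prod_{i\le k}\tn{B_i}_\infty\lesssim\eta^{-k+a/2}$.
For~\eqref{eq:av}, apply~\eqref{eq:general} with $Q=B_k/N$ and use
$\tn Q_2\le\sqrt L\,\tn{B_k}_\infty/N$. For~\eqref{eq:iso}, apply it with
$k+1$ resolvents and $Q=\vy\vx^*$, for which $\tn Q_2\le2\norm\vx\norm\vy$.
\end{proof}

The case $d\ge1$ is deduced from Theorem~\ref{thm:general} in
Appendix~\ref{app:far}.

\subsection{Proof of the norm bounds in Lemma~\ref{lem:norms}}
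Let $\alpha_2$ and $\alpha_\infty$ be the infima of the nonnegative exponents
for which
\[
  \norm{\wh B}_2\prec N^{\alpha_2}\tn B_2\qquad\text{and}\qquad
  \norm{\wh B}\prec N^{\alpha_\infty}\tn B_\infty ,
\]
respectively. Both are at most $1$, because $\norm G\lesssim N$. Both are
attained, because $\prec$ tolerates a factor $N^\xi$. Put
$\alpha=\max\{\alpha_2,\alpha_\infty\}$. Then Proposition~\ref{prop:master}
applies with $\Lambda_2=N^{\alpha_2}$ and $\Lambda_\infty=N^\alpha$.

For fixed even $k$ we have
\[
  \norm{\wh B}^k\le\norm{\wh B}_k^k
  =\Tr\big(\abs{G(z)}B\abs{G(z')}B^*\big)^{k/2}.
\]
Insert~\eqref{eq:abs}, with $D=k$, for each absolute value. Up to an error
$\cO(\norm B^k)$, the right-hand side becomes an integral of traces
$\Tr T_{[1,k]}Q$ with $B_i,Q\in\{B,B^*\}$, against a measure of total
variation $\cO((\log N)^k)$. We write $T=M+\Delta$ and use
Lemma~\ref{lem:M}(iii) and~\eqref{eq:master}. For $k=2$ we bound
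$\tn B_\infty\le2\tn B_2$, and for general $k$ we bound
$\tn B_2\le\sqrt L\,\tn B_\infty$. This gives
\begin{equation}\label{eq:improve}
  \norm{\wh B}_2^2\prec
  \Big(1+\frac{\Lambda_2\Lambda_\infty}{\sqrt L}\Big)\tn B_2^2,\qquad
  \norm{\wh B}^k\prec\big(L+\Lambda_2\Lambda_\infty^{k-1}\big)\tn B_\infty^k .
\end{equation}
As $N^\epsilon\le L\le N$, the minimality of the exponents implies
\[
  2\alpha_2\le\max\{0,\,2\alpha-\epsilon/2\},\qquad
  k\alpha_\infty\le\max\{1,\,\alpha_2+(k-1)\alpha\}.
\]
Suppose that $\alpha>0$. The first inequality gives $\alpha_2<\alpha$. The
second, with an even $k>1/\alpha$, then gives $\alpha_\infty<\alpha$. This
contradicts the definition of $\alpha$, so $\alpha=0$.\qed

\section{Proof of the master estimate, Proposition~\ref{prop:master}}
\label{sec:master}

We use induction on $k$. Fix $k\ge1$ and assume~\eqref{eq:master} for all
shorter chains; for $k=1$ nothing is assumed. By multilinearity we may suppose
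that
\begin{equation}\label{eq:normalize}
  \tn{B_i}_\infty\le1/\Lambda_\infty,\qquad\tn Q_2\le1/\Lambda_2 .
\end{equation}
Then $\norm{B_i}\le1$, $\norm Q_2\le1$, $\norm{\wh B_i}\prec1$ and
$\norm{\wh Q}_2\prec1$. Writing $T=T_{[1,k]}$ and $F=\Tr\Delta_{[1,k]}Q$, we
have to prove that $F\prec L^{-1/2}$.

\subsection{Bounds on chains}
A \emph{plain chain} is an alternating product of bounded length of admissible
resolvents and matrices $B_i$, which begins and ends with a resolvent. A single
resolvent is a plain chain. A \emph{marked chain} is a plain chain in which
exactly one deterministic factor is $Q$ instead. In both definitions a
deterministic factor may be replaced by its adjoint, transpose or complex
conjugate.

\begin{lemma}\label{lem:chains}
If $P$ is a plain chain and $S$ is a marked chain, then
\begin{gather}
  \abs{P_{\vx\vy}}\prec\norm\vx\norm\vy,\qquad
  \norm{P\vy}^2\prec\frac{\norm\vy^2}\eta,\label{eq:plain}\\
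  \abs{S_{ab}}\prec1,\qquad\sum_a\abs{S_{aa}}^2\prec\frac1\eta,\qquad
  \norm S_2\prec\frac1\eta,\qquad\abs{\Tr PQS}\prec\frac1\eta .
  \label{eq:marked}
\end{gather}
\end{lemma}

\begin{proof}
Write every resolvent as $\abs G^{1/2}U\abs G^{1/2}$, where $U=G\abs G^{-1}$
is unitary. Each of $P$, $S$ and $PQS$ takes the form
$\abs G^{1/2}V\abs{G'}^{1/2}$, where $V$ is a product of unitaries and hatted
matrices. By H\"older's inequality for Schatten norms, $\norm V\prec1$ for
$P$, $\norm V_2\prec1$ for $S$, and $\norm V_1\prec1$ for $PQS$. All claims
now follow from $\norm{\abs G^{1/2}}\lesssim\eta^{-1/2}$ and
$\norm{\abs G^{1/2}\vx}\prec\norm\vx$. For the diagonal sum we use
\[
  \sum_a\abs{S_{aa}}^2\le\max_a\norm{\abs G^{1/2}\ve_a}^2\,
  \norm{V\abs{G'}^{1/2}}_2^2 .\qedhere
\]
\end{proof}

\subsection{The self-consistent equation}
Define
\begin{equation}\label{eq:Z}
  Z:=\Tr WTQ+\sum_{j=1}^k\braket{T_{[1,j]}}\Tr T_{[j,k]}Q .
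\end{equation}
Insert $WG_1=1+z_1G_1$ and $z_1=-m_1-1/m_1$, and subtract~\eqref{eq:rec}. The
result is
\begin{equation}\label{eq:exact}
  \frac F{m_1}+Z=\Tr\Delta_{[2,k]}QB_1
  +\sum_{j=2}^k\braket{M_{[1,j]}}\Tr\Delta_{[j,k]}Q
  +\sum_{j=1}^k\braket{\Delta_{[1,j]}}\Tr T_{[j,k]}Q ,
\end{equation}
where the first two terms on the right are absent for $k=1$. These two terms
are $\cO_\prec(L^{-1/2})$ by the induction hypothesis, since
$\tn{QB_1}_2\le1/\Lambda_2$ and $\abs{\braket{M_{[1,j]}}}\lesssim1$.

For the last sum we note that $\braket{\Delta_{[1,j]}}\prec1/L$ for all
$j\le k$. For $j=1$ this is~\eqref{eq:single}. For $j\ge2$,
Lemma~\ref{lem:M}(ii) leaves only $j-1$ resolvents, and the induction
hypothesis, with $c/2$ in place of $c$, gives
\[
  \abs{\braket{\Delta_{[1,j]}}}\prec
  \frac1{N\eta}\,\frac{\Lambda_2\tn{B_{j-1}}_2}{\sqrt L}
  \le\frac{\Lambda_2\tn{B_{j-1}}_\infty}L\le\frac1L .
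\]
By~\eqref{eq:Mbound} and the induction hypothesis,
$\Tr T_{[j,k]}Q\prec\sqrt L$ for $j\ge2$, while $\Tr TQ=F+\cO(\sqrt L)$. Thus
\begin{equation}\label{eq:self}
  F=-m_1Z+m_1\braket{G_1-m_1}F+\cO_\prec(L^{-1/2}).
\end{equation}

Fix an integer $p\ge1$ and put $\Phi=F^{p-1}\ov F^{\,p}$. We claim that
\begin{equation}\label{eq:claim}
  \abs{\E Z\Phi}\lesssim\sum_{t=0}^{2p-1}\E\,\Xi_t\abs F^{2p-1-t}+N^{-p}
  \qquad\text{with}\qquad 0\le\Xi_t\prec L^{-(t+1)/2},
\end{equation}
where the $\Xi_t$ are polynomially bounded. This suffices. Indeed,
multiply~\eqref{eq:self} by $\Phi$ and take the expectation. We have
$\abs{\braket{G_1-m_1}}\le1/2$ with very high probability, and
$\abs F\lesssim N^{k+1}$ surely, so the second term contributes at most
$\frac12\E\abs F^{2p}+\cO(N^{-p})$. H\"older's inequality
and~\eqref{eq:precmom} then give
\[
  \norm F_{L^{2p}}^{2p}\lesssim
  N^\xi\sum_{t=1}^{2p}L^{-t/2}\norm F_{L^{2p}}^{2p-t}
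\]
for every fixed $\xi>0$. Hence $\norm F_{L^{2p}}\lesssim N^\xi L^{-1/2}$, and
since $p$ is arbitrary, $F\prec L^{-1/2}$.

\subsection{Proof of~\eqref{eq:claim}}
Let $\partial_{ab}$ be the derivative in the $(a,b)$ entry of $W$, all entries
being treated as independent complex variables. Thus
$\partial_{ab}G=-G\ve_a\ve_b^*G$. We regard $\ov F$ as a function of the
resolvents $G(\bar z_i)$, so that it has the same form as $F$. The symbol
$\partial^n$ stands for any product of $n$ derivatives from
$\{\partial_{ab},\partial_{ba}\}$.

For a polynomial $f$ in resolvent entries and a fixed $R\ge2$, the cumulant
expansion reads
\begin{equation}\label{eq:cumulant}
  \E w_{ab}f=\frac1N\E(\partial_{ba}+\sigma\partial_{ab})f
  +\sum_{n=2}^R\sum_{r=0}^n\frac{\kappa_{ab}^{n,r}}{N^{(n+1)/2}}
   \E\,\partial_{ab}^r\partial_{ba}^{n-r}f
  +\cO\Big(\frac{\norm{\mathcal K}_{L^2}}{N^{(R+2)/2}}\Big).
\end{equation}
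Here the $\kappa_{ab}^{n,r}$ are bounded deterministic coefficients, and
$\mathcal K$ is the supremum of all $\abs{\partial^{R+1}f(W^\theta)}$ over
$\theta\in[0,1]$, where $W^\theta$ arises from $W$ by multiplying $w_{ab}$ and
$w_{ba}$ by $\theta$. To verify~\eqref{eq:cumulant}, condition on the other
entries. For a polynomial of degree $R$ in $(w_{ab},w_{ba})$ the formula holds
without error, by the relation between moments and cumulants. The difference
between $f$ and its Taylor polynomial of degree $R$ at $w_{ab}=w_{ba}=0$ has
$n$-th derivatives of size $\cO(\abs{w_{ab}}^{R+1-n}\mathcal K)$. The
Cauchy--Schwarz inequality therefore gives the stated error.

Since $\Tr WTQ=\sum_{ab}w_{ab}(TQ)_{ba}$, we apply~\eqref{eq:cumulant} to
$f=(TQ)_{ba}\Phi$, sum over $a,b$, and use the Leibniz rule. Terms in which
exactly $t$ of the factors $F,\ov F$ are differentiated will contribute to
$\Xi_t$.

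\subsubsection{Gaussian terms}
We have
\[
  \frac1N\sum_{ab}\partial_{ba}(TQ)_{ba}
  =-\sum_{j=1}^k\braket{T_{[1,j]}}\Tr T_{[j,k]}Q ,
\]
which cancels the sum in~\eqref{eq:Z}. If $\sigma=1$, there is also the term
\[
  \frac1N\sum_{ab}\partial_{ab}(TQ)_{ba}
  =-\frac1N\sum_{j=1}^k\Tr T_{[j,k]}Q\,T_{[1,j]}^t .
\]
In this case $G^t=G$, so each summand is the trace of a marked chain $S$.
By~\eqref{eq:marked}, $N^{-1}\abs{\Tr S}\prec N^{-1}\sqrt{N/\eta}=L^{-1/2}$,
as required for $t=0$.

Next,
\begin{equation}\label{eq:dF}
  \partial_{ba}F=-\sum_{j=1}^k\big(T_{[j,k]}Q\,T_{[1,j]}\big)_{ab}.
\end{equation}
Thus $\partial_{ba}F$ and $\partial_{ba}\ov F$ are sums of terms $-S_{ab}$
with marked chains $S$. If $\sigma=1$, transposition shows the same for
$\partial_{ab}F$ and $\partial_{ab}\ov F$. Each such term contributes
$N^{-1}\abs{\Tr TQS}\prec1/L$ by~\eqref{eq:marked}, as required for $t=1$.

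\subsubsection{Higher cumulants}
Define $N\times N$ matrices with nonnegative entries by
\[
  X^{(l)}_{ab}=N^{-(l+1)/2}\abs{\partial^l(TQ)_{ba}},\qquad
  Y^{(j)}_{ab}=N^{-j/2}\big(\abs{\partial^jF}+\abs{\partial^j\ov F}\big),
\]
maximized over the choices of $\partial^l$ and $\partial^j$. We must show that
\begin{equation}\label{eq:goal}
  \sum_{ab}X^{(l)}_{ab}Y^{(j_1)}_{ab}\cdots Y^{(j_t)}_{ab}\prec L^{-(t+1)/2}
  \qquad\text{if}\quad l\ge0,\quad j_s\ge1,\quad l+j_1+\dots+j_t\ge2 .
\end{equation}

The derivative $\partial^l(TQ)_{ba}$ is a signed sum of products of $l+1$
factors, and each of the letters $a,b$ occurs $l+1$ times among their indices.
The last factor is $(PQ)_{aa}$ or $(PQ)_{ba}$ with a plain chain $P$, and the
others are entries of plain chains. By~\eqref{eq:plain} the product is
$\cO_\prec(\norm{Q\ve_a})$. If $l$ is even, some factor contains the letter
$b$ exactly once, so it is of the form $P_{ab}$, $P_{ba}$ or $(PQ)_{ba}$.
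Applying the second bound in~\eqref{eq:plain} to this factor gives
$\sum_b\abs{\partial^l(TQ)_{ba}}^2\prec\norm{Q\ve_a}^2/\eta$. Since
$\sum_a\norm{Q\ve_a}^2\le1$, we obtain
\begin{equation}\label{eq:X}
  \norm{X^{(l)}}_2\prec
  \begin{cases}N^{-l/2}L^{-1/2},&l\text{ even},\\
               N^{-l/2},&l\text{ odd}.\end{cases}
\end{equation}

By~\eqref{eq:dF}, every term of $\partial^jF$ or $\partial^j\ov F$ is a
product of one entry of a marked chain $S$ and $j-1$ entries of plain chains,
all with indices in $\{a,b\}$. For $j=1$ the entry of $S$ is $S_{ab}$ or
$S_{ba}$. The sum of its squared modulus over $a,b$ is then
$\cO_\prec(\eta^{-2})$ by~\eqref{eq:marked}. For $j\ge2$ the entry may also be
diagonal, and the sum is $\cO_\prec(\eta^{-2}+N/\eta)=\cO_\prec(N/\eta)$.
Therefore
\begin{equation}\label{eq:Y}
  \max_{ab}Y^{(j)}_{ab}\prec N^{-1/2},\qquad
  \norm{Y^{(j)}}_2\prec
  \begin{cases}\eta^{-1/2}L^{-1/2},&j=1,\\ L^{-1/2},&j\ge2.\end{cases}
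\end{equation}

If $t=0$, then $l\ge2$, and the sum in~\eqref{eq:goal} is at most
$N\norm{X^{(l)}}_2\prec L^{-1/2}$. If $t\ge1$, it is at most
\[
  \norm{X^{(l)}}_2\,\norm{Y^{(j_1)}}_2\,\prod_{s=2}^t\max_{ab}Y^{(j_s)}_{ab}.
\]
Each of these $t+1$ factors is $\cO_\prec(L^{-1/2})$, except that the second
one loses $\eta^{-1/2}$ when $j_1=1$. In that case $l\ge1$ or $t\ge2$. Then
another factor is $\cO_\prec(N^{-1/2})$, and $N^{-1/2}=\eta^{1/2}L^{-1/2}$
compensates the loss. This proves~\eqref{eq:goal}.

\subsubsection{The remainder}
In each term of $\partial^{R+1}f(W^\theta)$, at most $2pk$ factors involve a
matrix $B_i$ or $Q$, and each of them is surely $\cO(N^{k+1})$. The other
factors, at most $R+1$ in number, are entries of single resolvents with
indices in $\{a,b\}$. For such a resolvent, let $\gamma_\theta$ be the largest
modulus of these entries at $W^\theta$. The resolvent identity gives
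\[
  \gamma_\theta\le\gamma_1+2\abs{w_{ab}}\gamma_1\gamma_\theta .
\]
Since $\gamma_1\prec1$ and $w_{ab}\prec N^{-1/2}$, it follows that
$\sup_\theta\gamma_\theta\prec1$. We also have $\gamma_\theta\lesssim N$
surely. Hence $\norm{\mathcal K}_{L^2}\lesssim N^{2pk(k+1)+1}$, with an
exponent independent of $R$. For sufficiently large $R$, the errors
in~\eqref{eq:cumulant} sum to $\cO(N^{-p})$. This proves~\eqref{eq:claim} and
completes the induction.\qed

\section{Proof of Corollary~\ref{cor:eth}}
Fix $\epsilon\in(0,1)$, and let $\eta=N^{-1+\epsilon}$ and
$\mathcal G=(\eta\Z\cap[-3,3])+\ii\eta$. If $\norm W\le9/4$, then the
eigenvalues $\lambda_i,\lambda_j$ belonging to $\vu_i,\vu_j$ lie within
distance $2\eta$ of some points $z,z'\in\mathcal G$. For these points,
\[
  \abs{\braket{\vu_i,A\vu_j}}
  =\abs{\lambda_i-z}^{1/2}\abs{\lambda_j-z'}^{1/2}
   \abs{\braket{\vu_i,\wh A\vu_j}}\le2\eta\norm{\wh A}_2 .
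\]
By Lemma~\ref{lem:norms} and a union bound,
$\max_{z,z'\in\mathcal G}\norm{\wh A}_2\prec\norm A_2
=\sqrt N\braket{\abs A^2}^{1/2}$. Since $\epsilon$ is arbitrary, the corollary
follows.\qed

\appendix
\section{Additional proofs}\label{app:M}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
We use two textbook facts from free probability. First, there is a
$C^*$-algebra with a tracial state $\tau$ that contains
$(\C^{N\times N},\braket\cdot)$ and a standard semicircular element $s$, free
from the matrices, with spectrum $[-2,2]$~\cite[Lectures~7 and~8]{NS}. Second,
if $\{a_i\}$ is free from $\{b_i\}$, then
\[
  \tau(a_1b_1\cdots a_kb_k)=\sum_{\pi\in\NC([k])}
  \kappa_\pi[a_1,\dots,a_k]\,\tau_{K(\pi)}[b_1,\dots,b_k],
\]
where $\kappa_\pi$ and $\tau_\pi$ are the products of the free cumulants and
of the moments over the blocks of $\pi$~\cite[Theorem~14.4]{NS}. With
$g_i=(s-z_i)^{-1}$, the definition~\eqref{eq:Mdef} therefore says that
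\begin{equation}\label{eq:free}
  \braket{M_{[1,k]}Q}=\tau(g_1B_1\cdots B_{k-1}g_kQ).
\end{equation}

(i) For matrices $C_0,\dots,C_n$ we have
\[
  \tau(sC_0sC_1\cdots sC_n)
  =\sum_{j=1}^n\tau(C_0s\cdots sC_{j-1})\,\tau(C_js\cdots sC_n).
\]
Indeed, the only nonzero free cumulant involving $s$ is $\kappa_2(s,s)=1$. In
the moment-cumulant formula the first $s$ is thus paired with a later one, and
the partitions inside and outside this pair are summed independently. For
$\abs{z_i}>2$, expand $g_i=-\sum_{n\ge0}z_i^{-n-1}s^n$. Cutting this series at
each of its factors $s$ produces $-g_i\otimes g_i$, so
\[
  \tau(sg_1B_1\cdots g_kQ)
  =-\sum_{j=1}^k\braket{M_{[1,j]}}\braket{M_{[j,k]}Q}.
\]
By analytic continuation this holds for all $z_i\notin[-2,2]$. Now
$sg_1=1+z_1g_1$ and $z_1+m_1=-1/m_1$ give~\eqref{eq:rec}.

(ii) If $\abs{z_1-z_k}\ge c\eta/4$, let
$\mu=(\delta_{z_1}-\delta_{z_k})/(z_1-z_k)$. Otherwise let
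$\mu(\mathrm d\zeta)=[2\pi\ii(\zeta-z_1)(\zeta-z_k)]^{-1}\mathrm d\zeta$ on
the positively oriented circle $\abs{\zeta-z_1}=c\eta/2$. In both cases $\mu$
has the required support and total variation, and
\[
  \frac1{(x-z_k)(x-z_1)}=\int\frac{\mu(\mathrm d\zeta)}{x-\zeta},
  \qquad x\in\R .
\]
Move $G_k$ to the front by cyclicity of the trace, and apply this identity
with $x=W$. This proves~\eqref{eq:merge}. For $M$ use~\eqref{eq:free} and
$x=s$.

(iii) For $k=1$ use $\abs{m_1}\le1$ and~\eqref{eq:normineq}. For $k\ge2$,
part (ii) and the second bound in~\eqref{eq:Mbound} for $k-1$ resolvents give
\begin{equation}\label{eq:Mtrace}
  \abs{\braket{M_{[1,k]}}}\lesssim
  \frac{\tn{B_{k-1}}_2}{\sqrt L}\prod_{i<k-1}\tn{B_i}_\infty
  \le\prod_{i<k}\tn{B_i}_\infty .
\end{equation}
The second bound for $k$ resolvents then follows from~\eqref{eq:rec}
and~\eqref{eq:normineq}, which closes the induction. Finally,
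by~\eqref{eq:rec} and the first inequality in~\eqref{eq:Mtrace},
\[
  \abs{\Tr M_{[1,2]}Q}\le\abs{\Tr QB_1}+\abs{\braket{M_{[1,2]}}}\abs{\Tr Q}
  \lesssim\tn{B_1}_2\tn Q_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Put $\zeta_u=\Re z+\ii\sqrt{(\Im z)^2+u^2}$, which is admissible. For real
$x$,
\[
  \frac1{\abs{x-z}}=\frac2\pi\int_0^\infty\frac{\mathrm du}{\abs{x-z}^2+u^2}
  =\frac1{\pi\ii}\int_0^\infty
   \Big(\frac1{x-\zeta_u}-\frac1{x-\bar\zeta_u}\Big)
   \frac{\mathrm du}{\Im\zeta_u}.
\]
The range $u>N^D$ contributes at most $N^{-D}$, and
$\int_0^{N^D}\mathrm du/\Im\zeta_u\lesssim\log N$. This
proves~\eqref{eq:abs}. Together with~\eqref{eq:single} it gives
$\braket{\vx,\abs G\vx}\prec\norm\vx^2$.
\end{proof}

\section{Proof of the multi-resolvent local law in the
\texorpdfstring{$d\ge1$}{d>=1} regime}\label{app:far}

Let $\norm{B_i}\le1$ and $\norm Q_2\le1$, and write $F(\bm z)=\Tr(T-M)Q$ as a
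function of $\bm z=(z_1,\dots,z_k)$. We show that
\begin{equation}\label{eq:far}
  F(\bm z)\prec N^{-1/2}d^{-k-1}\qquad\text{if}\quad
  \dist(z_j,[-2,2])\ge d\ge1\ \text{ for all }j .
\end{equation}
This implies~\eqref{eq:av} on taking $Q$ proportional to $B_k/\sqrt N$, and
\eqref{eq:iso} on taking $k+1$ resolvents and $Q$ proportional to $\vy\vx^*$.

Let $\Omega=\{\norm W\le9/4\}$, and let $\Gamma$ be the positively oriented
curve at distance $1/2$ from $[-2,2]$. For $\bm w\in\Gamma^k$ and
$\eta=\min_j\abs{\Im w_j}>0$ we have
\begin{equation}\label{eq:onGamma}
  \bm1_\Omega F(\bm w)\prec N^{-1/2}\eta^{-k-1}.
\end{equation}
For $\eta\ge N^{-1/2}$ this follows from Theorem~\ref{thm:general}, because
$\tn{B_i}_\infty\lesssim1/\eta$ and $\tn Q_2\le2\eta^{-1/2}$. For
$\eta<N^{-1/2}$ we use that $\norm T+\norm M\lesssim1$ on $\Omega$, so that
$\bm1_\Omega\abs F\lesssim\sqrt N\le N^{-1/2}\eta^{-2}$.

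The curve $\Gamma$ crosses the real axis orthogonally at $\pm5/2$. Hence
\[
  h(w):=\Big(1-\frac{25}{4w^2}\Big)^{k+1}\qquad\text{satisfies}\qquad
  \abs{h(w)}\lesssim\abs{\Im w}^{k+1}\quad\text{on }\Gamma .
\]
For $x\in[-9/4,9/4]$, the function $h(w)/(x-w)$ is holomorphic on and outside
$\Gamma$ and vanishes at infinity. For $\dist(z,[-2,2])\ge1$, Cauchy's formula
in the exterior domain gives
\[
  \frac1{x-z}=\frac1{2\pi\ii}\oint_\Gamma
   \frac1{h(z)(z-w)}\,\frac{h(w)\dif w}{x-w},\qquad
  -1=\frac1{2\pi\ii}\oint_\Gamma\frac{h(w)\dif w}{x-w}.
\]
On $\Omega$ we apply these identities to every resolvent, with $x=W$ in $T$
and with $x=s$ in~\eqref{eq:free}. By the second identity, $\Tr TQ$ and
$\Tr MQ$ have the same integral against $\prod_jh(w_j)\dif w_j$. So $F$ has
integral zero, and the first identity can be written as
\[
  F(\bm z)=\oint_{\Gamma^k}
  \bigg[\prod_{j=1}^k\frac1{h(z_j)(z_j-w_j)}-\prod_{j=1}^k\frac1{z_j}\bigg]
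  F(\bm w)\prod_{j=1}^k\frac{h(w_j)\dif w_j}{2\pi\ii}.
\]
We have $\abs{z_j}\ge d$, $\abs{z_j-w_j}\ge d/2$ and
$1/h(z_j)=1+\cO(d^{-2})$. Thus each factor of the first product equals
$1/z_j+\cO(d^{-2})$, and the bracket is $\cO(d^{-k-1})$. Moreover,
$\prod_j\abs{h(w_j)}\lesssim\min_j\abs{\Im w_j}^{k+1}$, which cancels the
singularity in~\eqref{eq:onGamma}. Minkowski's inequality gives
$\bm1_\Omega F(\bm z)\prec N^{-1/2}d^{-k-1}$. Since $\Omega$ has very high
probability, this proves~\eqref{eq:far} and completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
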